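# Doubly Exponential Randomness Expansion with Non-Adaptive Settings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Probability estimation certifies $n$ random bits from Bell-test trials with $O(\log n)$ bits of settings entropy. We show that, at any fixed error, a seed of $\log_2\log_2 n+O(1)$ bits suffices. The protocol performs $O(n)$ magic-square trials on two isolated quantum devices, never feeds outcomes back into settings, and is secure against quantum side information. Its seed length is optimal for this configuration up to the additive constant. For noiseless devices, this closes the gap between exponential and doubly exponential expansion left by Coudron, Vidick and Yuen. If the devices may communicate between trials, $\Omega(\log n)$ bits of settings entropy are necessary. For classical side information, we also obtain near-uniform output from a total seed of $O(\log\log n)$ bits. The protocol requires every trial to be won and does not tolerate a constant noise rate.

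## I. Overview

### A. Introduction

Device-independent randomness generation certifies the outcomes of untrusted devices by means of a Bell test [2, 3]. The test consumes random bits for its settings, so a basic question is how few are needed to certify $n$ bits of output.

Knill, Zhang and Bierhorst [1] introduced probability estimation factors (PEFs) and used them to prove that $O(\log n)$ bits of settings entropy suffice at constant error. Exponential expansion is also established, under various assumptions, in Refs. [4–6]. Later work provides security against quantum side information at high rates [7–9], and an experimental realization of expansion [10]. Unbounded expansion is possible with four or more devices that supply each other's settings [6, 11, 12]. For *non-adaptive* protocols, whose settings do not depend on outcomes, the best expansion proved so far is, to our knowledge, exponential.

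Coudron, Vidick and Yuen [5] investigated the limits of non-adaptive protocols. For protocols that repeat a perfectly winnable game and require every trial to be won, they proved that $m$ seed bits certify at most $2^{O(2^m)}$ bits. They proved a similar bound for noise-tolerant protocols, and left open whether more than exponential expansion is possible. Here we show that their bound for perfectly winnable games is attained.

Compared with Ref. [1], we make three restrictions. The devices obey quantum theory. They cannot communicate between trials, and we show that some such assumption is necessary. Finally, the protocol tolerates only a failure probability of $O(1/n)$ per trial in honest devices. We do not settle whether superexponential non-adaptive expansion is possible at a constant noise rate.

The construction draws on parallel self-testing, and is closest to that of McKague [13]. He tests $N$ entangled pairs with $O(\log N)$ questions, but his error bounds grow polynomially with $N$. The same growth occurs in Ref. [14], whose use of joint questions to enforce commutation we adopt. Ref. [15] needs only two questions, but treats general $N$ only for exact statistics. Enough repetitions to overcome polynomial losses would eliminate the saving in seed.

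Error bounds independent of $N$ are obtained in Ref. [16] with exponentially many questions, and by de la Salle [17] with $O(N^2)$ questions. Our averaging over a code is modeled on his spectral-gap argument. Ref. [18] obtains constant-size questions for entangled proof systems, using strategies that are not repetitions of a fixed trial.

We add two ingredients. The first is an entropy bound for $N$ trials that needs only $O(\log N)$ questions and has robustness independent of $N$. The second is a proof that the random bits selecting these questions can be reused. The latter combines expander-based recycling [19] with a use of Uhlmann's theorem familiar from parallel repetition [20].

The paper is organized as follows. Sect. II fixes definitions. Sect. III constructs a PEF for a block of trials. Sect. IV gives the protocol and proves it secure, and Sect. V proves the lower bounds.

### B. Summary of Main Results

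We group the magic-square trials into blocks of length $N$. The two stations use only $3$ and $O(\log N)$ different settings sequences in a block. Nevertheless, if the block is lost with probability $\omega$, its outcomes have entropy at least $N(1-O(\omega))$. This yields a PEF with power $\Theta(1/N)$, so a constant number of blocks suffices at constant error. Reusing the seed across blocks gives the main result.

**Theorem** (Thm. 7). *For $n\ge4$ and $0<\epsilon\le1/2$, there is a non-adaptive protocol that certifies $n$ bits with error $\epsilon$ against quantum side information, using $\log_2\log_2 n+O(\log^2(1/\epsilon))$ seed bits.*

No other choice of settings or acceptance rule does substantially better.

**Theorem** (Thm. 9). *At fixed error $\epsilon<1$, every non-adaptive magic-square protocol that always accepts honest devices and certifies $n$ bits needs $\log_2\log_2 n-O(1)$ seed bits. If the devices may communicate between trials, it needs $\Omega(\log n)$ bits of settings entropy.*

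For this configuration, the logarithmic scaling of Ref. [1] is therefore optimal under the assumptions made there.

## II. Basic Concepts

### A. Notation

Logarithms are base $2$ unless written as $\ln$. The binary entropy function is $h$, the indicator of a condition $\phi$ is $[\![\phi]\!]$, and $y_+=\max(y,0)$. For $x\in\{\pm1\}^N$, the string $x^{(j)}$ is $x$ with entry $j$ negated, and $x_{-j}$ is $x$ with entry $j$ omitted. Implied constants are absolute unless parameters are declared fixed.

Hilbert spaces are finite-dimensional. The fidelity is $\mathrm{Fid}(\rho,\sigma)=\|\sqrt\rho\sqrt\sigma\|_1$. By Uhlmann's theorem, the metric $\sqrt{2-2\,\mathrm{Fid}(\rho,\sigma)}$ on states is the minimum distance between purifications.

### B. The Magic-Square Configuration

In a magic-square trial [21], station $\mathsf A$ receives a row $u\in\{1,2,3\}$ and returns signs $a_1,a_2,a_3$ with product $1$. Station $\mathsf B$ receives a column $v\in\{1,2,3\}$ and returns signs $b_1,b_2,b_3$, with product $-1$ if $v=3$ and $1$ otherwise. The trial is won if $a_v=b_u$.

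*Honest* devices use two new Bell pairs in each trial and measure the requested row or column of

$$
\begin{pmatrix}
\sigma_x\otimes I& I\otimes\sigma_x&\sigma_x\otimes\sigma_x\\
I\otimes\sigma_z&\sigma_z\otimes I&\sigma_z\otimes\sigma_z\\
\sigma_x\otimes\sigma_z&\sigma_z\otimes\sigma_x&\sigma_y\otimes\sigma_y
\end{pmatrix}.
$$

Their outcomes are uniform over the eight winning pairs of answers.

### C. Assumptions and Certification

The devices and an external entity $\mathsf E$ begin in an arbitrary joint state, independent of a seed $Z$. The seed determines all settings. The devices may have memory. They are *isolated*: during the protocol each receives only its own settings and communicates neither with the other nor with $\mathsf E$.

The protocol accepts or rejects, and produces a string $\mathbf D$. Both the decision and $\mathbf D$ are functions of the seed and the outcomes. Let $\rho^{\rm acc}$ be the subnormalized state of $\mathbf DZ\mathsf E$ on acceptance.

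**Definition.** A protocol *certifies $n$ bits with error $\epsilon$* if, for all devices, there is a subnormalized state $\tilde\rho$, classical on $\mathbf DZ$, with

$$
\|\rho^{\rm acc}-\tilde\rho\|_1\le\epsilon,\qquad p_{\rm guess}(\mathbf D|Z\mathsf E)_{\tilde\rho}\le2^{-n}.
$$

Here $p_{\rm guess}$ is the optimal guessing probability. For classical side information $E$, it equals $\sum_{z,e}\max_{\mathbf d}\tilde\rho(\mathbf d,z,e)$. If the acceptance probability is $\kappa$, the definition gives smooth min-entropy $n-\log(1/\kappa)$ conditional on acceptance, with trace-norm smoothing $\epsilon/\kappa$.

### D. Probability Estimation and Entropy Accumulation

We use two published results. Both concern $t$ steps with settings $U_i$ and outcomes $C_i$, where $U_i$ is independent of the past and of $\mathsf E$.

A *PEF with power $\beta>0$* for a set $\mathcal C$ of distributions is a function $F(C,U)\ge0$ such that $\mathbb E_\nu\big(F\,\nu(C|U)^\beta\big)\le1$ for all $\nu\in\mathcal C$. Suppose that $E$ is classical and that each step's distribution, conditional on the past and $E$, lies in $\mathcal C$. By the chaining theorem of Ref. [1], Sect. IV B, except with probability $\delta$,

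$$
\mathbb P(\mathbf C|\mathbf U,E)\le\Big(\delta\prod_{i=1}^tF(C_i,U_i)\Big)^{-1/\beta}.\tag{1}
$$

For quantum side information, let the steps be instruments acting in turn on a memory. Suppose that $C_i$ takes at most $d$ values and includes a bit $W_i$. Suppose also that, for every state of the memory and a reference $\mathsf R$,

$$
H(C_i|U_i\mathsf R)\ge g\big(1-\gamma\,\mathbb P(W_i=0)\big),
$$

where $g,\gamma\ge0$. Let $\kappa>0$ be the probability that all $W_i=1$. By entropy accumulation (Ref. [7], Thm. 4.4), the state conditional on this event satisfies

$$
H^\delta_{\min}(\mathbf C|\mathbf U\mathsf E)\ge tg-2\big(\log(1+2d)+\lceil g\gamma\rceil\big)\sqrt{t\,(1-2\log(\delta\kappa))}.\tag{2}
$$

The smoothing here is in purified distance.

## III. Probability Estimation for Blocks of Trials

### A. Settings for a Block

**Lemma 1.** *For $N\ge2$ and $M\ge64\ln N$, there are patterns $q^1,\dots,q^M\in\{1,2\}^N$ such that, for all $i\ne j$, at least $M/8$ indices $s$ satisfy $q^s_i=1$ and $q^s_j=2$.*

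*Proof.* Choose all entries independently and uniformly. By Hoeffding's inequality, a given ordered pair fails with probability at most $e^{-M/32}\le N^{-2}$. There are fewer than $N^2$ pairs. ∎

Fix such patterns. A *block* consists of $N$ trials whose settings are determined by three independent random variables $U$, $K$ and $S$.

- $U$ equals $1,2,3$ with probabilities $1/2,1/4,1/4$. Station $\mathsf A$ receives row $U$ in every trial.
- $K$ is uniform on $\{1,2,3,4\}$. If $K\le3$, station $\mathsf B$ receives column $K$ in every trial.
- $S$ is uniform on $\{1,\dots,M\}$. If $K=4$, station $\mathsf B$ receives column $q^S_i$ in trial $i$.

Let $W=1$ if all $N$ trials are won, and $W=0$ otherwise. Write $\omega=\mathbb P(W=0)$. When $U=1$, let $D=x\in\{\pm1\}^N$ list the first entries of the answers of $\mathsf A$. Otherwise $D$ is a blank symbol.

In the analysis, each device may receive all its settings for the block at once, which only enlarges the set of strategies. If $\mathsf B$ also sees $S$ when $K\le3$, we regard $S$ as its private randomness.

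### B. Flipping a Single Outcome

**Lemma 2.** *Consider a block played with arbitrary local measurements on an arbitrary state of $\mathsf{ABE}$. Let $\rho$ be the joint state of $x$ and $\mathsf E$ given $U=1$, and let $\rho^{(j)}$ be obtained by negating $x_j$. Then, for every $j$,*

$$
\mathrm{Fid}(\rho,\rho^{(j)})\ge1-c\,\omega,\qquad c=2300.
$$

What matters is that $c$ does not depend on $N$. The proof exhibits an operator that flips $x_j$ and leaves all other entries unchanged. A change in any other entry is exposed by a constant fraction of the patterns, so no union bound over entries is needed. The first step is the usual anticommutation argument for the magic square [22].

*Proof.* After enlarging the devices, the measurements are projective and the state $\psi$ is pure. Let $e_{uv}$ be the probability of losing the block given row $u$ and constant column $v$. Let $e_u(s)$ be this probability given row $u$ and pattern $s$. Each combination of $U$ and $K$ has probability at least $1/16$, so

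$$
\eta:=\sum_{u,v}e_{uv}+\mathbb E_s\big(e_1(s)+e_2(s)\big)\le16\,\omega.
$$

Let $A^i_{uv}$ be the observable for entry $v$ of the answer of $\mathsf A$ in trial $i$, given row $u$. Let $B^i_{uv}$ be the observable for entry $u$ of the answer of $\mathsf B$ in trial $i$, given constant column $v$. Then

$$
\|(A^i_{uv}-B^i_{uv})\psi\|\le2\sqrt{e_{uv}}.\tag{3}
$$

Put $X_i=A^i_{11}$, $X'_i=B^i_{11}$, $T=A^j_{22}$ and $\varphi=T\psi$. Let $x$ and $x'$ be the outcomes of the commuting families $(X_i)$ and $(X'_i)$. We first show that, in the state $\varphi$, these strings usually differ at $j$ and nowhere else.

For entry $j$, omit the superscript $j$. Each $\approx$ below applies Eq. (3) to the indicated cell, and the equalities use the parity constraints:

$$
\begin{aligned}
A_{11}A_{22}\psi
&\approx_{22}A_{11}B_{22}\psi=A_{13}B_{32}A_{12}B_{12}\psi
\approx_{12}A_{13}B_{32}\psi\\
&\approx_{32}A_{13}A_{32}\psi=A_{13}A_{33}A_{31}\psi
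\approx_{31}B_{31}A_{13}A_{33}\psi\\
&\approx_{33}B_{31}B_{33}A_{13}\psi
\approx_{13}B_{31}B_{33}B_{13}\psi=-B_{31}B_{23}\psi\\
&\approx_{23}-B_{31}A_{23}\psi
\approx_{21}-B_{31}A_{23}A_{21}B_{21}\psi=-B_{11}A_{22}\psi.
\end{aligned}
$$

Each cell other than $(1,1)$ occurs once. By the Cauchy–Schwarz inequality,

$$
\mathbb P_\varphi(x_j=x'_j)=\tfrac14\|(X_j+X'_j)\varphi\|^2\le8\sum_{(u,v)\ne(1,1)}e_{uv}.\tag{4}
$$

For the other entries, consider a pattern $s$ with $q^s_j=2$, and let $I_s=\{i:q^s_i=1\}$. In the measurement of $\mathsf B$ for this pattern, let $X^s_i$, for $i\in I_s$, be the observable for the first entry of trial $i$. Let $T^s$ be the observable for the second entry of trial $j$. These observables commute because they belong to one measurement.

For $a\subseteq I_s$, write $X(a)=\prod_{i\in a}X_i$, and define $X'(a)$ and $X^s(a)$ likewise. Two different strings have different parities on half of all subsets. Hence, for uniformly random $a\subseteq I_s$ and any state $\chi$,

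$$
\mathbb E_a\|(X(a)-X'(a))\chi\|^2=2\,\mathbb P_\chi(x_{I_s}\ne x'_{I_s}).\tag{5}
$$

The corresponding identity holds with $X^s$ in place of $X'$. Now

$$
\begin{aligned}
X(a)T\psi&\approx X(a)T^s\psi=T^sX(a)\psi
\approx T^sX^s(a)\psi=X^s(a)T^s\psi\\
&\approx X^s(a)T\psi=TX^s(a)\psi
\approx TX(a)\psi\approx TX'(a)\psi=X'(a)T\psi.
\end{aligned}
$$

In root mean square over $a$, the five errors are at most $2\sqrt{e_2(s)}$, $\sqrt{2e_1(s)}$, $2\sqrt{e_2(s)}$, $\sqrt{2e_1(s)}$ and $\sqrt{2e_{11}}$. The square of their sum is at most $26(e_1(s)+e_2(s)+e_{11})$. Eq. (5) with $\chi=\varphi$ gives

$$
\mathbb P_\varphi(x_{I_s}\ne x'_{I_s})\le13\big(e_1(s)+e_2(s)+e_{11}\big).
$$

The joint distribution of $x$ and $x'$ does not depend on $s$. Whenever they differ at some $i\ne j$, at least one eighth of the patterns have both $q^s_j=2$ and $i\in I_s$. Therefore

$$
\mathbb P_\varphi(x_{-j}\ne x'_{-j})\le104\Big(e_{11}+\mathbb E_s\big(e_1(s)+e_2(s)\big)\Big).
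$$

Together with Eq. (4), this shows that $\mathbb P_\varphi(x^{(j)}\ne x')\le104\,\eta$.

To finish, let $P_y$ and $Q_y$ project onto $x=y$ and $x'=y$, respectively, and let $P^{(j)}_y=P_{y^{(j)}}$. Define

$$
|P,\chi\rangle=\sum_y|y\rangle|y\rangle P_y\chi,
$$

and similarly for $Q$ and $P^{(j)}$. We regard these vectors as purifications of states of the first register and $\mathsf E$. They have the following properties.

- $|P,\psi\rangle$ purifies $\rho$ and is within $\sqrt{2e_{11}}$ of $|Q,\psi\rangle$.
- $|Q,\psi\rangle$ and $|Q,\varphi\rangle$ purify the same state, because $T$ is a unitary on $\mathsf A$.
- $|Q,\varphi\rangle$ is within $\sqrt{208\,\eta}$ of $|P^{(j)},\varphi\rangle$.
- $|P^{(j)},\varphi\rangle$ is within $2\sqrt{e_{22}}$ of $|P^{(j)},B^j_{22}\psi\rangle$, which purifies $\rho^{(j)}$.

The triangle inequality gives

$$
\sqrt{2-2\,\mathrm{Fid}(\rho,\rho^{(j)})}\le(\sqrt6+\sqrt{208})\sqrt\eta.
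$$

Thus $1-\mathrm{Fid}(\rho,\rho^{(j)})\le143\,\eta\le2300\,\omega$. ∎

**Corollary 3.** *Given $U=1$,*

$$
H(x)\ge N(1-2c\,\omega),\qquad H(x|\mathsf E)\ge\tfrac N2\,(1-2^{11}c\,\omega).
$$

*Proof.* The chain rule and strong subadditivity give $H(x|\mathsf E)\ge\sum_jH(x_j|x_{-j}\mathsf E)$.

For the first bound, take $\mathsf E$ to be trivial, and let $p=\mathbb P(x_j=1|x_{-j})$. The fidelity in Lem. 2 is then $f=\mathbb E\,2\sqrt{p(1-p)}$. Since $h(p)\ge4p(1-p)$,

$$
H(x_j|x_{-j})\ge f^2\ge2f-1\ge1-2c\,\omega.
$$

The second bound is trivial unless $c\,\omega\le2^{-11}$. In the state $(\rho+\rho^{(j)})/2$, we have $H(x_j|x_{-j}\mathsf E)=1$. The trace distance of this state from $\rho$ is $\tau\le\frac12\sqrt{2c\,\omega}\le2^{-6}$. By Winter's continuity bound [23], the two conditional entropies differ by at most

$$
2\tau+(1+\tau)\,h\big(\tau/(1+\tau)\big)\le2\tau+2\sqrt\tau<1/2.\qquad∎
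$$

### C. A PEF for Blocks

**Theorem 4.** *Let $\mathcal C$ be the set of distributions of $(C,U)$, with $C=(D,W)$, that quantum devices can produce in a block. Then*

$$
F=W\,2^{\beta(N[\![U=1]\!]-2)},\qquad\beta=\frac1{cN},
$$

*is a PEF with power $\beta$ for $\mathcal C$.*

Each won block with $U=1$ thus contributes $N-2$ bits to the log-prob. The error bound $\delta$ in Eq. (1) costs $cN\log(1/\delta)$ bits, which $O(\log(1/\delta))$ blocks supply.

*Proof.* Fix $\nu\in\mathcal C$, and let $\ell(x)=-\log\nu(x|U=1)$. In the next two displays, expectations and probabilities are conditional on $U=1$. There are $2^N$ strings, so $\mathbb P(\ell>N+y)\le2^{-y}$. Hence $\mathbb E(\ell-N)_+\le1/\ln2$, and Cor. 3 gives

$$
\mathbb E(N-\ell)_+=N-H(x)+\mathbb E(\ell-N)_+\le2c\,\omega N+1/\ln2.
$$

For $U=1$, we use $\nu(C|U)\le2^{-\ell}$ and $2^y\le1+y$ on $[0,1]$ to obtain

$$
2^{2\beta}F\,\nu(C|U)^\beta\le W\,2^{\beta(N-\ell)}\le W+\beta(N-\ell)_+.
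$$

For $U\ne1$, the left-hand side is at most $W$. Averaging over $U$ gives

$$
2^{2\beta}\,\mathbb E_\nu\big(F\,\nu(C|U)^\beta\big)\le1-\omega+\frac\beta2\Big(2c\,\omega N+\frac1{\ln2}\Big)=1+\frac{\beta}{2\ln2}\le2^{2\beta}.\qquad∎
$$

### D. Chaining Blocks

A *fresh block* is an instrument on a memory $\mathsf R$, with classical output $(U,D,W)$, whose POVM can be realized as follows. A channel maps $\mathsf R$ to $\mathsf{AB}$, and a block is then played with independent $U,K,S$ and arbitrary local measurements. The post-measurement state is unrestricted.

A *fresh process* applies $t$ fresh blocks in turn, each chosen as a function of the earlier outputs. It accepts if all $W_i=1$. We write $\mathbf D=(D_1,\dots,D_t)$.

**Theorem 5.** *There is a constant $c'\ge16c$ with the following property. Let $0<\epsilon\le1/2$, $N\ge32$ and $t=\lceil c'\log(4/\epsilon)\rceil$. Let $Z$ be any $m$-bit string obtained by measuring the final memory of a fresh process. Then the subnormalized state of $\mathbf{DU}Z\mathsf E$ on acceptance is within $\epsilon/2$, in trace norm, of a subnormalized state with*

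$$
p_{\rm guess}(\mathbf D|\mathbf UZ\mathsf E)\le2^{m-tN/8}.
$$

*For classical side information, $c'=16c$ suffices.*

Choosing every $S_i$ independently would already give settings entropy $O(\log(1/\epsilon)\log\log n)$. That protocol fits the framework of Ref. [1] with blocks as trials, and it permits communication between blocks.

*Proof.* First let $E$ be classical. Except with probability $e^{-t/8}\le\epsilon/4$, at least $t/4$ blocks have $U_i=1$. Apply Eq. (1) with the PEF of Thm. 4 and $\delta=\epsilon/4$. Outside an event of total probability at most $\epsilon/2$, every accepted run satisfies

$$
-\log\mathbb P(\mathbf C|\mathbf U,E)\ge tN/4-2t-cN\log(4/\epsilon)\ge tN/8.
$$

Remove the exceptional event. What remains has $p_{\rm guess}(\mathbf D|\mathbf UE)\le2^{-tN/8}$, and revealing $Z$ increases this by at most a factor $2^m$.

Now let $\mathsf E$ be quantum. If the acceptance probability $\kappa$ is below $\epsilon/2$, the zero operator suffices. Otherwise, store the earlier outputs in the memory. A block controlled by these outputs is again a fresh block, because both stations can be given a copy of them.

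By Cor. 3, Eq. (2) applies with $g=N/4$, $\gamma=2^{11}c$ and $d\le2^{N+2}$. Conditional on acceptance,

$$
H_{\min}^{\epsilon/4}(\mathbf D|\mathbf U\mathsf E)\ge tN/4-O\big(N\sqrt{t\log(1/\epsilon)}\big)\ge tN/8
$$

for sufficiently large $c'$. Conditioning on $m$ more classical bits reduces smooth min-entropy by at most $m$ (Ref. [24], Ch. 6). Purified distance $\epsilon/4$ implies trace-norm distance at most $\epsilon/2$. Multiplying the states by $\kappa$ completes the proof. ∎

## IV. Reducing Settings Entropy

### A. The Protocol

Let $M$ be the smallest power of $4$ with $M\ge64\ln N$. The Margulis–Gabber–Galil graph on $M$ vertices is $8$-regular, and its nontrivial normalized eigenvalues have modulus at most $5\sqrt2/8$ (Ref. [25], Sect. 8). Let $\Gamma(v,g)$ be the $g$-th neighbor of $v$ in the $r$-th power of this graph. The corresponding eigenvalue bound is $\lambda=(5\sqrt2/8)^r$.

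**Protocol $\mathcal P(N,t,r)$:**

1. Choose a vertex $V$ uniformly at random.
2. For $i=1,\dots,t$:
   1. Choose $U_i$ and $K_i$ as in Sect. III A, and choose $G_i$ uniformly from $\{1,\dots,8^r\}$.
   2. Play a block with $U_i$, $K_i$ and $S_i=\Gamma(V,G_i)$.
3. Accept and return $\mathbf D$ if every trial was won. Otherwise reject.

The seed length is

$$
m=\log M+t(4+3r).\tag{6}
$$

### B. Reusing the Pattern Seed

Station $\mathsf B$ may learn $V$ from its settings, so the blocks of $\mathcal P$ are not fresh. However, $\mathsf A$ and $\mathsf E$ learn nothing about $V$. Conditioning on past wins can correlate them with $V$, and the expander step nearly removes this correlation from the next pattern.

**Lemma 6.** *For any isolated devices running $\mathcal P(N,t,r)$, there is a fresh process, with an $m$-bit measurement $Z$ of its final memory, such that the two subnormalized states of $\mathbf{DU}Z\mathsf E$ on acceptance differ by at most $2t\sqrt\lambda$ in trace norm.*

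*Proof.* Purify the protocol, keeping only the outputs $(U_i,D_i,W_i)$ classical. Seed bits are prepared in uniform superposition, used as controls, and measured at the end. Let $\mathsf L$ comprise everything except the classical outputs, the device $\mathsf A$ and $\mathsf E$. In particular, $\mathsf L$ contains $\mathsf B$, $V$ and all purifying systems.

After $i$ blocks, let $\tau$ range over the values of $(U_1,D_1,\dots,U_i,D_i)$. Let $\psi_\tau$ be the unnormalized vector on $\mathsf{ALE}$ for the event that $\tau$ occurs and all $i$ blocks are won. Its marginal on $\mathsf{AE}$ is $\sigma_\tau=\mathbb E_v\sigma_{\tau,v}$, where $\sigma_{\tau,v}$ is the corresponding unnormalized state given $V=v$.

Let $\rho_\tau$ be the unnormalized state of $\mathsf{AE}$ for the event $\tau$, with no condition on wins. By isolation, it is the same for every value of $V$. Hence

$$
0\le\sigma_{\tau,v}\le\rho_\tau,\qquad\sum_\tau\operatorname{tr}\rho_\tau=1.
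$$

Preparing $G_{i+1}$ and computing $S_{i+1}$ maps $\psi_\tau$ to $M^{-1/2}\sum_s|s\rangle\psi_{\tau,s}$. The marginal of $\psi_{\tau,s}$ on $\mathsf{AE}$ is $\sigma'_{\tau,s}=\sum_v\Pi_{vs}\sigma_{\tau,v}$, where $\Pi$ is the normalized adjacency matrix of the graph.

Write $\sigma_{\tau,v}=\rho_\tau^{1/2}O_v\rho_\tau^{1/2}$ with $0\le O_v\le I$. Put $\bar O=\mathbb E_vO_v$ and $\Delta_s=\sum_v\Pi_{vs}(O_v-\bar O)$. Applying the eigenvalue bound to each matrix entry gives

$$
\mathbb E_s\|\Delta_s\rho_\tau^{1/2}\|_2^2\le\lambda^2\,\mathbb E_v\|(O_v-\bar O)\rho_\tau^{1/2}\|_2^2\le\lambda^2\operatorname{tr}\rho_\tau.
$$

Since $\sigma'_{\tau,s}-\sigma_\tau=\rho_\tau^{1/2}\Delta_s\rho_\tau^{1/2}$, the Cauchy–Schwarz inequality yields

$$
\sum_\tau\mathbb E_s\|\sigma'_{\tau,s}-\sigma_\tau\|_1\le\lambda.\tag{7}
$$

By Uhlmann's theorem, there are isometries $J_{\tau,s}$ from $\mathsf L$ to $\mathsf LG_{i+1}$ with

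$$
\|J_{\tau,s}\psi_\tau-\psi_{\tau,s}\|^2\le\big\|\sqrt{\sigma_\tau}-\sqrt{\sigma'_{\tau,s}}\big\|_2^2\le\|\sigma_\tau-\sigma'_{\tau,s}\|_1.\tag{8}
$$

The last step is the Powers–Størmer inequality.

Define a new process as follows. After a won history $\tau$, replace the preparation of $S_{i+1}$ by the isometry

$$
\chi\mapsto M^{-1/2}\sum_s|s\rangle J_{\tau,s}\chi,
$$

and leave the rest of the block unchanged. This is a fresh block. Indeed, $S_{i+1}$ is now uniform and independent of the input state, and $J_{\tau,s}$ is part of the local measurement of a second station that holds $\mathsf L$. After a loss, continue with arbitrary fresh blocks.

Let $\Psi_i=\bigoplus_\tau\psi_\tau$, and let $\Phi_i$ be the corresponding vector for the new process. By Eqs. (7) and (8), the two preparations differ on $\Psi_i$ by at most $\sqrt\lambda$ in norm. The rest of the block, including the projection onto a win, is the same contraction in both processes. Thus

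$$
\|\Phi_{i+1}-\Psi_{i+1}\|\le\|\Phi_i-\Psi_i\|+\sqrt\lambda.
$$

Since $\Phi_0=\Psi_0$, we get $\|\Phi_t-\Psi_t\|\le t\sqrt\lambda$. The associated operators differ by at most twice this amount in trace norm. Measuring the seed registers and discarding the other systems cannot increase the distance. ∎

For classical side information, the lemma can be applied separately for each value of $E$. The new process then also has classical side information.

### C. Doubly Exponential Randomness Expansion

**Theorem 7.** *For $n\ge4$ and $0<\epsilon\le1/2$, there are $N,t,r$ such that $\mathcal P(N,t,r)$ always accepts honest devices and certifies $n$ bits with error $\epsilon$ against quantum side information. It performs $O(n+\log^2(1/\epsilon))$ trials and has seed length*

$$
m\le\log\log n+O(\log^2(1/\epsilon)).
$$

At fixed error, the output entropy is therefore $2^{\Omega(2^m)}$, compared with $2^{\Omega(m)}$ from $m$ bits of settings entropy in Ref. [1]. We have not optimized the constants, and they are too large for practical use.

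*Proof.* Honest devices win every trial. For soundness, take $t$ from Thm. 5 and the least $r$ with $\lambda\le(\epsilon/(4t))^2$. Both are $O(\log(1/\epsilon))$. Put

$$
m_0=t(4+3r),\qquad N=\max\big(32,\lceil16(n+m_0)/t\rceil\big).
$$

By Lem. 6 and Thm. 5, the protocol certifies $tN/8-m$ bits with error $2t\sqrt\lambda+\epsilon/2\le\epsilon$.

We have $tN/16\ge n+m_0$. Since $t\ge16$ and $N\ge32$, we also have $tN/16\ge8+\log\log N\ge\log M$. Eq. (6) now gives $tN/8-m\ge n$.

Finally, $tN=O(n+m_0)$, $N\le n+m_0+32$ and $m_0=O(\log^2(1/\epsilon))$. These give the stated number of trials and seed length. ∎

### D. Extracting Near-Uniform Bits

An extractor for $\mathbf D$ normally needs about $\log n$ seed bits, which would restore the exponential limit [5]. A second, shorter run can supply these bits, as in block-source extraction [26].

**Corollary 8.** *Let the side information be classical. With a total seed of $O(\log\log n+\log^2(1/\epsilon))$ bits, a non-adaptive protocol on the same two devices produces $n$ bits with the following property. On acceptance, their subnormalized joint distribution with the seed and $E$ is within $O(\epsilon)$ of one in which they are uniform and independent of the seed and $E$.*

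*Proof.* For inputs of length $L$ and min-entropy $k$, there are strong extractors with error $\epsilon$, seed length $O(\log(L/\epsilon))$ and output length $k-O(\log(1/\epsilon))$ (Ref. [27], Ch. 6). By Markov's inequality, they have error $O(\epsilon)$ on every subnormalized distribution with $p_{\rm guess}\le\epsilon2^{-k}$.

Run $\mathcal P$ to certify $n+O(\log(1/\epsilon))$ bits in a string $\mathbf D_1$. Its extractor needs $l=O(\log(n/\epsilon))$ seed bits. Run $\mathcal P$ again, with an independent seed, to certify $l+O(\log(1/\epsilon))$ bits in $\mathbf D_2$. For this second run, include the complete record of the first run in the side information.

Extract an $l$-bit string $Y$ from $\mathbf D_2$, using $O(\log(l/\epsilon))$ new seed bits. On acceptance of both runs, $Y$ is within $O(\epsilon)$ of being uniform and independent of $\mathbf D_1$, $E$ and all the seeds.

The distribution of these other variables on double acceptance is dominated by the first run's $\rho^{\rm acc}$ times the uniform distribution of the later seeds. Take its pointwise minimum with $\tilde\rho$ times that uniform distribution. This changes it by at most $\epsilon$ and leaves a guessing probability no larger than that of $\tilde\rho$. We may therefore extract $n$ bits from $\mathbf D_1$ with seed $Y$, at total error $O(\epsilon)$. Adding the three seed lengths gives the claimed total. ∎

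## V. Optimality

**Theorem 9.** *Consider any non-adaptive protocol made of magic-square trials, with an arbitrary acceptance rule. Suppose that it accepts honest devices with probability $\kappa$ and certifies $n$ bits with error $\epsilon$ against classical side information. Let $\mathcal L$ be a set of settings sequences of probability at least $1-\delta$, where $\delta<\kappa-\epsilon$. Then*

$$
n\le3\cdot9^{|\mathcal L|}-\log(\kappa-\epsilon-\delta).
$$

*If the certificate also holds for devices that communicate between trials, then*

$$
n\le3|\mathcal L|-\log(\kappa-\epsilon-\delta).
$$

Fix $\kappa>\epsilon$. For an $m$-bit seed, take $\delta=0$ and $|\mathcal L|\le2^m$. This gives $m\ge\log\log n-O(1)$, matching Thm. 7.

If the settings have Shannon entropy $H$, fix $0<\delta<\kappa-\epsilon$ and let $\mathcal L$ contain the sequences of probability at least $2^{-H/\delta}$. Markov's inequality shows that this set has probability at least $1-\delta$. The two bounds then give $H=\Omega(\log\log n)$ and $H=\Omega(\log n)$, respectively. The second applies to the trial-by-trial models of Ref. [1], which allow communication between trials.

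The first attack below is the replay strategy of Ref. [5]. We add random masks so that it defeats every acceptance rule.

*Proof.* Say that two trials have the same *type* if their settings pairs agree in every member of $\mathcal L$. There are at most $9^{|\mathcal L|}$ types. The devices play the first trial of each type honestly.

For each later trial, they share with $\mathsf E$ an independent, uniformly random $3\times3$ sign matrix whose row and column products all equal $1$. Each device repeats its answer from the first trial of that type, multiplied entrywise by the relevant row or column of the matrix. If the settings lie in $\mathcal L$, the masked answers are independent and uniform over the winning pairs. The outcomes then have exactly the honest distribution. Given the seed and $E$, however, they take at most $8^k$ values, where $k=9^{|\mathcal L|}$.

If the devices may communicate between trials, both can know all past settings. Call a prefix *branching* if two members of $\mathcal L$ extend it with different next settings pairs. There are fewer than $|\mathcal L|$ branching prefixes. The devices play honestly at these prefixes. At any other prefix of a member of $\mathcal L$, they return a uniformly random winning pair for its unique continuation, using randomness shared with $\mathsf E$. The same conclusions hold with $k=|\mathcal L|$.

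In both attacks, the probability of acceptance with settings in $\mathcal L$ is at least $\kappa-\delta$. Any $\tilde\rho$ within $\epsilon$ of $\rho^{\rm acc}$ thus assigns weight at least $\kappa-\delta-\epsilon$ to a set containing at most $8^k$ values of $\mathbf D$ for each $(z,e)$. Consequently $\kappa-\delta-\epsilon\le8^k\,2^{-n}$. ∎
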